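\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[algoruled,linesnumbered,algo2e,vlined]{algorithm2e}
\usepackage{fullpage}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}

\title{String attractors are monotone up to a factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an additive constant, how much the size $\gamma$ of a smallest string attractor can grow when a string is shortened or edited. Given an attractor of size $k$ of a string $T$, and any substring $S$ of $T$, our algorithm computes an attractor of $S$ of size at most $2k+1$, by exchanging positions along the edges of a $q$-gram neighbor graph. Hence $\gamma(S)\le 2\gamma(T)+1$. The same algorithm shows that $\gamma(T')\le 2\gamma(T)+3$ when $T'$ is obtained from $T$ by one edit. For every value $\gamma(T)\ge2$, there are strings that come within $2$ of these bounds. In both settings, the best previous upper bound on the ratio was $O(\log|T|)$. We also show that one edit increases $\gamma$ by $O(\delta)$, where $\delta\le\gamma$ is the substring complexity, improving the previous $O(\delta\log|T|)$ bound.
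\end{abstract}

\section{Introduction}

Highly repetitive strings can be compressed by many different methods, and a good deal of work has gone into finding a measure of repetitiveness that does not depend on the method~\cite{navarro21}. A \emph{string attractor}, introduced by Kempa and Prezza~\cite{kempa18}, is a set of positions such that every substring has an occurrence containing one of them. The size $\gamma$ of a smallest attractor is an asymptotic lower bound on the sizes of grammars, Lempel--Ziv factorizations, macro schemes and run-length Burrows--Wheeler transforms. Attractors have since been used to build compressed indexes~\cite{navarro19,christiansen21}, and have become a subject of study in combinatorics on words~\cite{mantaci21,schaeffer20}.

In this paper, we consider the stability of $\gamma$. One expects that a part of a repetitive string is repetitive, and that changing one character does not matter much. Mantaci et al.~\cite{mantaci21} found that $\gamma$ is not monotone: a prefix may need a larger attractor than the whole string. Akagi, Funakoshi and Inenaga~\cite{akagi23} studied the \emph{sensitivity} of $\gamma$, which is its worst-case growth under one insertion, deletion or substitution. For strings of length $n$, they showed that the ratio can approach $2$ and is $O(\log n)$, and they left the gap open. Bannai et al.~\cite{bannai22} raised the lower bound to $5/2$. Fujie et al.~\cite{fujie25} proved that the worst-case difference is $\Theta(\sqrt n)$, which does not bound the ratio for highly repetitive strings. The sensitivity of other measures has also been studied recently~\cite{bannai26,shibata26}.

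To our knowledge, the only known upper bound on the ratio, for either substrings or edits, is the logarithmic one. It is obtained from the substring complexity $\delta$~\cite{raskhodnikova13,christiansen21,kociumaka23}, which is monotone, changes by at most one under an edit, and satisfies $\delta\le\gamma=O(\delta\log n)$. Indeed, this stability is one of the reasons given for preferring $\delta$ to $\gamma$~\cite{kociumaka23}. However, there are strings with $\delta=O(1)$ and $\gamma=\Omega(\log n)$~\cite{kociumaka23}, so comparing the two measures cannot give a better bound.

We close both gaps. For every substring $S$ of $T$, and every string $T'$ at edit distance one from $T$, we prove that
\[
 \gamma(S)\le 2\gamma(T)+1
 \qquad\mbox{and}\qquad
 \gamma(T')\le \gamma(T)+\min\{\gamma(T)+3,\ O(\delta(T))\}.
\]
The factor $2$ does not accumulate: after $t$ edits, the bound is $2\gamma(T)+2t+1$. For every value $\gamma(T)\ge2$, we give examples with $\gamma(S)\ge2\gamma(T)-1$ and $\gamma(T')\ge2\gamma(T)+1$. Thus the factor $2$ is optimal, although we do not determine the exact additive constants.

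Our construction resembles the $q$-gram neighbor relation that Goto, Bannai, Inenaga and Takeda~\cite{goto12} introduced for counting $q$-grams in a grammar-compressed text. There, each occurrence of a $q$-gram is stabbed by the boundary between the two children of a variable. A $q$-gram that slides off this boundary into the right child is a prefix of that child, and is stabbed by a neighboring variable. As a result, all $q$-grams can be collected by reading only prefixes of variables. We define a similar relation on attractor positions, for all $q$ at once. The new ingredient is an exchange rule on the edges of the resulting graph, which allows $2k+1$ positions to serve all the edges, however many there are.

\section{Preliminaries}

\subsection{Strings, Periods, and $q$-grams}

We write $[x:y]$ for the set of integers from $x$ to $y$. The characters of a string $T$ are $T[1],\ldots,T[|T|]$, and $T[x:y]$ stands for $T[x]\cdots T[y]$, which is empty if $y<x$. If $w=T[x:y]$ is nonempty, then $w$ is a \emph{substring} of $T$, and $[x:y]$ is an \emph{occurrence} of $w$. An \emph{edit} is the insertion, deletion or substitution of one character. The alphabet is arbitrary. For running times only, we assume a word RAM and characters that are polynomially bounded integers.

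A positive integer $\pi$ is a \emph{period} of $w$ if $w[x]=w[x+\pi]$ whenever both sides are defined. We call $w$ \emph{aperiodic} if all its periods exceed $|w|/3$. Two occurrences of an aperiodic string $w$ start more than $|w|/3$ positions apart.

A \emph{$q$-gram} is a string of length $q$. Let $d_q(T)$ be the number of distinct $q$-grams that occur in $T$. The \emph{substring complexity} of $T$ is $\delta(T)=\max_{q\ge1}d_q(T)/q$. It is invariant under reversal and does not increase when we pass to a substring. An edit creates at most $q$ new $q$-grams, and so increases $\delta$ by at most one.

\subsection{String Attractors and Covers}

A \emph{pointed string} is a pair $(P,p)$, where $P$ is a string and $p\in[1:|P|]$ is called its \emph{point}. It \emph{stabs} a string $w$ if some occurrence of $w$ in $P$ contains $p$. When $P$ is clear, we also say that position $p$ stabs $w$. An \emph{extension} of $(P,p)$ is a pointed string $(XPY,|X|+p)$, where $X$ and $Y$ may be empty. An extension stabs every string that $(P,p)$ stabs.

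An \emph{attractor} of $S$ is a set of positions of $S$ that together stab all substrings of $S$. Its minimum size is denoted by $\gamma(S)$. More generally, a \emph{cover} of $S$ is a set of arbitrary pointed strings that together stab all substrings of $S$. We denote the minimum size of a cover by $\kappa(S)$. A pointed string stabs at most $q$ distinct $q$-grams, and an attractor gives a cover of the same size, so
\[
 \delta(S)\le\kappa(S)\le\gamma(S).
\]
The strings in a cover need not occur in $S$. For this reason, $\kappa$ is easily seen to be stable.

\begin{lemma}\label{lem:cover}
If $S$ is a concatenation of $t\ge1$ substrings of $T$, then $\kappa(S)\le\kappa(T)+t-1$. If $S$ is obtained from $T$ by $t$ edits, then $\kappa(S)\le\kappa(T)+t$.
\end{lemma}
\begin{proof}
For the first claim, take a cover of $T$, and add $(S,p)$ for the last position $p$ of each of the first $t-1$ pieces. An interval of $S$ that avoids these positions lies within one piece, and hence spells a substring of $T$. For the second claim, it suffices to consider one edit. A deletion is handled by the first claim. For an insertion or a substitution, add $(S,p)$, where $p$ is the position of the new character.
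\qed
\end{proof}

Our questions about $\gamma$ therefore reduce to the following.

\begin{problem}[attractor from a cover]\label{prob:main}
Given a nonempty string $S$ and a cover $(P_1,p_1),\ldots,(P_k,p_k)$ of $S$, find an attractor of $S$ of size $O(k)$.
\end{problem}

\section{$O(\delta\log n)$ Bound~\cite{raskhodnikova13,kociumaka23}}
\label{sec:old}

We first recall why $O(k\log|S|)$ positions are enough. The argument treats each range of lengths separately, and counts leftmost occurrences. We include a proof of this known step, since we use it again in Section~\ref{sec:delta}.

\begin{lemma}\label{lem:scale}
For any string $S$ and integer $\ell\ge1$, the substrings of $S$ with lengths in $[\ell:2\ell]$ can be stabbed by at most $5\delta(S)+5$ positions of $S$.
\end{lemma}
\begin{proof}
Select each multiple $z$ of $\ell$ that lies in the leftmost occurrence of such a substring. These positions stab all the required strings, and all but at most five of them satisfy $3\ell\le z\le|S|-3\ell$. For such a $z$, consider the $\ell$ intervals of length $5\ell$ that start in $[z-3\ell+1:z-2\ell]$. Each contains a leftmost occurrence, and so is itself the leftmost occurrence of a $5\ell$-gram. Different positions $z$ give different intervals. Hence there are at most $d_{5\ell}(S)/\ell\le5\delta(S)$ such positions.
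\qed
\end{proof}

Taking $\ell=1,2,4,\ldots$ gives $\gamma(S)=O(\delta(S)\log|S|)$ for $|S|\ge2$. Since $\delta(S)\le\kappa(S)$, Lemma~\ref{lem:cover} now gives the logarithmic bounds mentioned in the introduction.

\section{New Algorithm}
\label{sec:new}

We now solve Problem~\ref{prob:main} with $2k+1$ positions. The difficulty is that the substrings stabbed by a single pointed string may occur at many unrelated places in $S$, so we cannot afford a new position for each place. We will show that all of these substrings can be found in prefixes of only $k+1$ strings. This lets us reuse a position that has served a short prefix, by moving it to another occurrence of that prefix.

\subsection{$q$-gram Neighbor Graph of a Cover}

For $i\in[1:k]$, let $C_i$ be the longest prefix of $P_i[p_i+1:|P_i|]$ that occurs in $S$; it may be empty. Let $C_0=S$. We call $C_0,\ldots,C_k$ the \emph{tails}, and fix offsets $o_i$ such that $C_i=S[o_i+1:o_i+|C_i|]$.

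For $i\ge1$, the $q$-gram $C_i[1:q]$ is the one that has just slid off the point $p_i$. Every nonempty prefix of a tail is a substring of $S$, so it is stabbed by some member of the cover. We regard that member as a right $q$-gram neighbor of $i$.

\begin{definition}
For each $i\in[0:k]$ and $q\in[1:|C_i|]$, choose $j\in[1:k]$ and integers $a\ge1$, $b\ge0$ such that $a+b=q$ and
\begin{equation}\label{eq:edge}
 C_i[1:a+b]=P_j[p_j-a+1:p_j+b].
\end{equation}
The tuple $(i,j,a,b)$ is an \emph{edge} that leaves $i$ and enters $j$, and $a$ is its \emph{depth}. The \emph{neighbor graph} is the directed multigraph on $[0:k]$ formed by the chosen edges.
\end{definition}

Thus an edge aligns position $a$ of $C_i$ with the point of $P_j$. The choices are arbitrary, and loops are allowed. Although the edges are defined by prefixes of tails only, they account for every substring.

\begin{lemma}\label{lem:all}
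For every substring $w$ of $S$, there are an edge $(i,j,a,b)$ and integers $a'\in[1:a]$, $b'\in[0:b]$ such that $w=P_j[p_j-a'+1:p_j+b']$.
\end{lemma}
\begin{proof}
The string $w$ occurs in at least one tail, namely $C_0$. Among all its occurrences in all tails, choose $w=C_i[x:y]$ with $x$ as small as possible. Let $(i,j,a,b)$ be the edge chosen for $i$ and $q=y$.

Suppose that $a<x$. By~(\ref{eq:edge}), we have $C_i[a+1:y]=P_j[p_j+1:p_j+b]$. This string occurs in $S$, so it is a prefix of $C_j$. Then $w=C_j[x-a:y-a]$, which contradicts the choice of $x$. Hence $x\le a$, and we can take $a'=a-x+1$ and $b'=b$.
\qed
\end{proof}

Next, we remove redundant edges. For each $j$, consider the pairs $(a,b)$ of the edges entering $j$, ordered coordinatewise. Keep one edge for each maximal pair, and discard the others. We call the remaining edges \emph{essential}. The essential edges entering $j$ have distinct depths, and among them $b$ decreases as $a$ increases.

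\begin{lemma}\label{lem:essential}
For every substring $w$ of $S$, there are an essential edge $(i,j,a,b)$ and an occurrence $[x:y]$ of $w$ in $C_i$ such that
\begin{enumerate}
\item $x\le a\le y$, and
\item every essential edge that enters $j$ and has depth less than $a$ has depth at most $a-x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $j,a',b'$ from Lemma~\ref{lem:all}. Some essential edge entering $j$ has a pair $(a'',b'')$ with $a''\ge a'$ and $b''\ge b'$. Among the essential edges entering $j$ with depth at least $a'$, let $(i,j,a,b)$ be the one of least depth. Then $a\le a''$, and so $b\ge b''\ge b'$. By~(\ref{eq:edge}), $w=C_i[x:y]$ for $x=a-a'+1$ and $y=a+b'$, which gives the first claim. By the choice of $a$, an essential edge of smaller depth entering $j$ has depth at most $a'-1=a-x$.
\qed
\end{proof}

\subsection{Exchanging Positions Along the Edges}

Algorithm~\ref{alg:main} keeps a position $z_i$ in each nonempty tail $C_i$. In each $P_j$, it keeps a position at distance $h_j$ to the left of the point. An edge from $i$ to $j$ places these two positions in a common string. The tail takes the one further to the right, and $P_j$ takes the other.

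\begin{algorithm2e}[ht]
\caption{Constructing an attractor from a cover}
\label{alg:main}
Compute the tails $C_i$, the offsets $o_i$, and the essential edges\;
$z_i\leftarrow1$ for each $i\in[0:k]$ with $|C_i|>0$\;
$h_j\leftarrow0$ for each $j\in[1:k]$\;
\ForEach{essential edge $(i,j,a,b)$, in nondecreasing order of $a$}{
  $u\leftarrow\min\{z_i,a-h_j\}$\;
  $z_i\leftarrow\max\{z_i,a-h_j\}$\;
  $h_j\leftarrow a-u$\;
  $s_j\leftarrow o_i+u$\;
}
\Return $\Gamma=\{o_i+z_i : |C_i|>0\}\cup\{s_j : \mbox{some essential edge enters } j\}$\;
\end{algorithm2e}

Clearly $|\Gamma|\le2k+1$. The next lemma says that nothing is lost when a position is moved.

\begin{lemma}\label{lem:persist}
Just before an edge $(i,j,a,b)$ is processed, both $z_i$ and $a-h_j$ lie in $[1:a]$. Moreover, for the value of $z_i$ at that moment, there is a position $s$ in the final set $\Gamma$ such that $(S,s)$ is an extension of $(C_i[1:a],z_i)$.
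\end{lemma}
\begin{proof}
At any moment, let $\alpha_i$ be the depth of the last processed edge leaving $i$, and let $\beta_j$ be the depth of the last processed edge entering $j$. Each is defined to be $1$ if there is no such edge. Place one pebble on each nonempty tail, and one on each member of the cover. We label the pebbles with pointed strings, and maintain the invariant that the pebbles on $C_i$ and on $(P_j,p_j)$ have the labels
\[
 (C_i[1:\alpha_i],\ z_i)
 \qquad\mbox{and}\qquad
 (P_j[p_j-\beta_j+1:p_j],\ \beta_j-h_j),
\]
respectively. In particular, $1\le z_i\le\alpha_i$ and $0\le h_j<\beta_j$. Initially, each label is a single pointed character.

When $(i,j,a,b)$ is processed, we have $a\ge\alpha_i$ and $a\ge\beta_j$, which gives the first claim. Extend the first label to the right within $C_i$, and the second label to the left within $P_j$, until both have length $a$. By~(\ref{eq:edge}), they become
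\[
 (C_i[1:a],\ z_i)
 \qquad\mbox{and}\qquad
 (C_i[1:a],\ a-h_j).
\]
If $z_i<a-h_j$, exchange the two pebbles, each keeping its own label. The invariant then holds for the updated variables.

After the last edge, extend the label of the pebble on each nonempty $C_i$ to $(S,o_i+z_i)$. If some essential edge enters $j$, and $(i,j,a,b)$ is the last one, then the pebble on $(P_j,p_j)$ has the label $(C_i[1:a],u)$, where $s_j=o_i+u$. Extend this label to $(S,s_j)$.

Every pebble that took part in a step now has a label $(S,s)$ with $s\in\Gamma$. Since the label of a pebble changes only by extension, the second claim follows.
\qed
\end{proof}

\begin{lemma}\label{lem:correct}
The set $\Gamma$ is an attractor of $S$.
\end{lemma}
\begin{proof}
Let $w$ be a substring of $S$. Take the edge $e=(i,j,a,b)$ and the occurrence $w=C_i[x:y]$ given by Lemma~\ref{lem:essential}.

We claim that $h_j\le a-x$ just before $e$ is processed. If no edge entering $j$ has been processed, then $h_j=0$. Otherwise, $h_j$ is less than the depth of the last such edge. That depth is less than $a$, and hence at most $a-x$ by Lemma~\ref{lem:essential}. This proves the claim. It follows that $a-h_j\ge x$, and so $x\le z_i\le a\le y$ just after $e$ is processed.

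The value $z_i$ never decreases. It changes only at edges leaving $i$, and after such an edge it is at most the depth of that edge. Therefore $z_i$ stays in $[x:y]$ until an edge that leaves $i$ and has depth $a^*>y$ is reached. Just before the first such edge is processed, $(C_i[1:a^*],z_i)$ stabs $w$. By Lemma~\ref{lem:persist}, some position of $\Gamma$ stabs $w$ as well. If there is no such edge, then $z_i\in[x:y]$ at the end, and $o_i+z_i\in\Gamma$ stabs $w$.
\qed
\end{proof}

For example, let $S=\mathtt{abbbaaab}$ and $T=S\tb\tb$, with the cover $(T,5),(T,8)$. The tails are $C_0=S$, $C_1=\mathtt{aab}$ and $C_2=\mathtt{bb}$, and we can take the offsets $0$, $5$ and $1$. The essential edges are $(0,2,2,2)$, $(1,2,3,0)$ and $(0,1,5,3)$. The algorithm ends with $(z_0,z_1,z_2)=(5,2,1)$ and $(s_1,s_2)=(2,6)$, and returns $\{2,5,6,7\}$.

\begin{lemma}\label{lem:time}
If the cover is given as $k$ positions in a collection of strings of total length $N$, then Algorithm~\ref{alg:main} can be implemented in $O(kN)$ time.
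\end{lemma}
\begin{proof}
The string $S$ occurs in the collection, because it is stabbed. One such occurrence, and each tail with its offset, can be found in $O(N)$ time each by the Knuth--Morris--Pratt algorithm~\cite{kmp77}.

Build the generalized suffix tree of the collection in $O(N)$ time~\cite{farach97}. Label each leaf with the distance from the start of its suffix to the first point at or after that start in the same string, or with $\infty$ if there is none. Label each internal node with the minimum label below it. With each finite label, store the index of the point that attains it.

Each tail is a prefix of a known suffix, and the path from that leaf to the root can be listed in $O(N)$ time. For $q\in[1:|C_i|]$, let $\Delta$ and $j$ be the values stored at the highest node on this path that spells at least $q$ characters. Since $C_i[1:q]$ is stabbed, we have $\Delta<q$, and we choose the edge $(i,j,\Delta+1,q-\Delta-1)$. One scan of the path gives all edges leaving $i$.

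To find the essential edges, record an edge with the largest $b$ for each pair $(j,a)$, and scan the entries for each $j$ in decreasing order of $a$. Finally, bucket sort these edges by depth. There are $O(kN)$ edges, and each is processed in constant time.
\qed
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} solve Problem~\ref{prob:main}. Together with Lemma~\ref{lem:cover}, they give our main result.

\begin{theorem}\label{thm:main}
Every string $S$ satisfies $\kappa(S)\le\gamma(S)\le2\kappa(S)+1$. In particular, the following hold for every string $T$.
\begin{enumerate}
\item If $S$ is a substring of $T$, then $\gamma(S)\le2\gamma(T)+1$. Given an attractor of $T$ of size $k$, an attractor of $S$ of size at most $2k+1$ can be computed in $O(k|T|)$ time.
\item If $S$ is obtained from $T$ by $t$ edits, then $\gamma(S)\le2\gamma(T)+2t+1$.
\item If $S$ is a concatenation of $t$ substrings of $T$, then $\gamma(S)\le2\gamma(T)+2t-1$.
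\end{enumerate}
\end{theorem}

The last item gives the bound $2\gamma(T)+3$ for a cyclic rotation, and for the deletion of a block of any length. The theorem also restricts the behavior of $\gamma$ on the prefixes of an infinite word, which was studied for automatic sequences in~\cite{schaeffer20}.

\begin{corollary}
If infinitely many prefixes of an infinite word $W$ have attractors of size at most $k$, then every finite substring of $W$ has an attractor of size at most $2k+1$. Hence $\gamma(W[1:n])$ is either bounded or tends to infinity.
\end{corollary}
\begin{proof}
Each finite substring of $W$ lies in one of these prefixes.
\qed
\end{proof}

\section{$O(\delta)$ Bound for a Single Edit}
\label{sec:delta}

After a single edit, the substrings that are no longer stabbed all had an occurrence through the same position. We show that $O(\delta)$ additional positions suffice for them. This improves on Theorem~\ref{thm:main} when $\delta$ is much smaller than $\gamma$. We begin with strings that share an aperiodic part near their left ends.

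\begin{lemma}\label{lem:anchor}
Let $S$ and $P$ be nonempty strings, and let $A=P[s:t]$ be aperiodic and of length $\ell$. The substrings of $S$ of the form $P[x:y]$, where $s-\ell\le x\le s$ and $y\ge t$, can be stabbed by $O(\delta(S))$ positions of $S$.
\end{lemma}
\begin{proof}
Among the intervals $[x:y]$ of this form that spell substrings of $S$, consider those that are maximal under inclusion. Their left ends are distinct. For each of them, fix an occurrence of $P[x:y]$ in $S$, and select the position $z$ of $S$ that is aligned with position $s$ of $P$. The selected positions stab all the required strings, so it remains to count them.

By maximality, $s-x$ is the minimum of $\ell$ and the length of the longest common suffix of $P[1:s-1]$ and $S[1:z-1]$. Also, an occurrence of $A$ starts at each selected $z$, so only $O(1)$ selected positions are within distance $2\ell$ of an end of $S$. Let $m$ be the number of the others. For these, the string $S[z-\ell:z+\ell-1]$ determines $x$, and hence determines $z$.

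For each of these $m$ positions $z$, and each $f\in[\ell:2\ell-1]$, form the pair consisting of $f$ and the $3\ell$-gram that starts at $z-f$. The pair determines $S[z-\ell:z+\ell-1]$, so all $m\ell$ pairs are distinct. In each pair, $A$ occurs at offset $f$ of the $3\ell$-gram. Since $A$ is aperiodic, a given $3\ell$-gram appears in at most three pairs. Therefore $m\ell\le3d_{3\ell}(S)\le9\ell\,\delta(S)$.
\qed
\end{proof}

\begin{lemma}\label{lem:one}
For any nonempty string $S$ and pointed string $(P,p)$, the substrings of $S$ that are stabbed by $(P,p)$ can be stabbed by $O(\delta(S))$ positions of $S$.
\end{lemma}
\begin{proof}
We may assume that $P[p]$ occurs in $S$. Let $r\ge0$ be the largest integer such that $[p-r:p+r]\subseteq[1:|P|]$ and $P[p-r:p+r]$ occurs in $S$. Consider the intervals $[x:y]$ of $P$ that contain $p$ and spell substrings of $S$. One position of $S$ suffices for those inside $[p-r:p+r]$. By the choice of $r$, each of the others extends beyond this interval on exactly one side. By symmetry, it suffices to treat those with
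\[
 p-r\le x\le p \qquad\mbox{and}\qquad y>p+r.
\]
If $P[p:p+r]$ is aperiodic, we apply Lemma~\ref{lem:anchor} to it. Otherwise, it has a period $\pi\le(r+1)/3$. Let $[s:t]\supseteq[p:p+r]$ be the maximal interval of $P$ with period $\pi$. Each interval $[x:y]$ belongs to at least one of the following three groups.

\emph{Intervals with $y>t$.} Let $A=P[p:t+1]$, so that $\pi\le(|A|-1)/3$. If $A$ had a period $\pi'\le|A|/3$, then $\pi+\pi'\le|A|-1$, and
\[
 P[t+1]=P[t+1-\pi']=P[t+1-\pi'-\pi]=P[t+1-\pi].
\]
This contradicts the maximality of $[s:t]$. Thus $A$ is aperiodic. Since $|A|>r$, Lemma~\ref{lem:anchor} applies to the whole group.

\emph{Intervals with $x<s$.} The string $A=P[s-1:p+r]$ is aperiodic, by the mirror image of the preceding argument. Each interval in the group contains $[s-1:p+r]$ and starts at most $r<|A|$ positions before it. Again Lemma~\ref{lem:anchor} applies.

\emph{Intervals inside $[s:t]$.} These spell substrings of the infinite repetition of $P[p:p+\pi-1]$, each of length at least $3\pi$. Let $V$ be a longest one. Any of them with length at most $|V|-\pi+1$ has an occurrence in $V$ that starts in $[1:\pi]$, and this occurrence contains position $\pi$. Since $V$ occurs in $S$, one position of $S$ stabs all of these. The remaining strings have lengths between $|V|/2$ and $|V|$, and are handled by Lemma~\ref{lem:scale}.
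\qed
\end{proof}

\begin{theorem}\label{thm:delta}
If $T'$ is obtained from a nonempty string $T$ by one edit, then $\gamma(T')\le\gamma(T)+O(\delta(T))$.
\end{theorem}
\begin{proof}
We may assume that $T'$ is nonempty. Write $T=XcY$ and $T'=Xc'Y$, where each of $c,c'$ is a character or is empty. There is a position $p$ of $T$ contained in every interval that lies within neither $X$ nor $Y$. Indeed, we can take the position of $c$ if $c$ is nonempty, and $\max\{1,|X|\}$ otherwise. Define the position $p'$ of $T'$ in the same way.

Take a smallest attractor of $T$, copy its positions in $X$ and $Y$ to $T'$, and add $p'$. Suppose that a substring $w$ of $T'$ is not stabbed by these positions. Then $w$ occurs within $X$ or $Y$, so it has an occurrence in $T$ that contains an attractor position. That occurrence lies within neither $X$ nor $Y$, and hence $(T,p)$ stabs $w$. By Lemma~\ref{lem:one}, $O(\delta(T'))$ further positions of $T'$ stab all such strings. Finally, $\delta(T')\le\delta(T)+1$.
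\qed
\end{proof}

Note that applying Lemma~\ref{lem:one} separately to each member of a cover would give only $O(k\,\delta(S))$ positions for Problem~\ref{prob:main}. The bound of Theorem~\ref{thm:main} depends on sharing positions between different members.

\section{Worst-Case Examples}

Finally, we examine how close the bounds are to the truth. We use a sequence of blocks, separated by distinct characters, that all fit around one position of a larger block. This device is due to Akagi et al.~\cite{akagi23}, who used it to obtain ratios approaching $2$. We arrange it so as to reduce the additive loss. For $k=2$, the construction gives the non-monotonicity found in~\cite{mantaci21} and the ratio $5/2$ found in~\cite{bannai22}.

\begin{theorem}\label{thm:lower}
For every $k\ge2$, and each of the following statements, there is a string $T$ with $\gamma(T)=k$ for which it holds.
\begin{enumerate}
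\item Some prefix $S$ of $T$ has $\gamma(S)\ge2k-1$.
\item One insertion gives a string $T'$ with $\gamma(T')\ge2k+1$.
\item One substitution gives a string $T'$ with $\gamma(T')\ge2k+1$.
\item One deletion gives a string $T'$ with $\gamma(T')\ge2k-4$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\ta,\tb,\tc,\#_1,\#_2,\ldots$ be distinct characters, and let
\[
 S=\Big(\prod_{i=2}^{k-1}\ta^i\,\tb^{k+1-i}\,\#_i\Big)\ \ta\,\tb^{k+1}\,\ta^{k+1}\,\tb .
\]
We claim that $\gamma(S\tb^\ell)=k$ for every $\ell\ge k$. This string has $k$ distinct characters, so $k$ positions are necessary. Select the $k-2$ separators, together with the first $\ta$ and the first $\tb$ of the suffix $\ta^{k+1}\tb^{\ell+1}$. An interval that avoids these positions spells $\ta^s\tb^t$ for some $s\le k$ and $t\le\ell+1$. This string is stabbed by the selected $\tb$ if $t>0$, and by the selected $\ta$ otherwise. The claim follows.

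Now consider the $2k-1$ strings
\[
 \#_i\quad(2\le i\le k-1),\qquad
 \ta^i\tb^{k+1-i}\quad(1\le i\le k),\qquad
 \tb\ta .
\]
Each occurs exactly once in $S$, and these occurrences are pairwise disjoint. Hence $\gamma(S)\ge2k-1$. In $T'=S\,\tc\,\tb^{k+2}$, the same is true of these strings together with $\tc$ and $\tb^{k+2}$, so $\gamma(T')\ge2k+1$. The string $T'$ is obtained from $S\tb^{k+2}$ by an insertion, and from $S\tb^{k+3}$ by a substitution.

The last statement is trivial for $k=2$. Otherwise, let $m=k-2$ and
\[
 T=\ta^m\,\tc\,\tb^m\prod_{i=1}^{m-1}\#_i\,\ta^i\,\tc\,\tb^{m-i}.
\]
This string has $k$ distinct characters. Their first occurrences form an attractor, since an interval avoiding them spells $\ta^s$, $\tb^t$ or $\ta^s\tc\tb^t$ with $s,t\le m$. Delete the first $\tc$. In the resulting string, $\ta^m$, $\tb^m$, the $m-1$ separators, and the $m-1$ blocks $\ta^i\tc\tb^{m-i}$ have unique and pairwise disjoint occurrences. Thus at least $2m=2k-4$ positions are needed.
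\qed
\end{proof}

By Theorems~\ref{thm:main} and~\ref{thm:lower}, over all strings with $\gamma=k\ge2$, the largest value of $\gamma$ on a substring lies in $[2k-1:2k+1]$, and the largest value after one edit lies in $[2k+1:2k+3]$. In particular, the worst-case ratio for one edit is $2+\Theta(1/k)$. In the examples for insertion and substitution, the increase exceeds $k\ge\delta(T)$, so the dependence on $\delta$ in Theorem~\ref{thm:delta} is also optimal up to a constant factor.

\end{document}
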